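\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,bbm}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
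\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Convolution operators on an interval]{The inverse problem for the continuous spectrum of convolution operators on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all possible continuous spectra of bounded self-adjoint convolution operators on a finite interval, also known as truncated Wiener--Hopf operators.
The continuous spectrum of such an operator is always simple, and there is no other restriction: every spectral type occurs.
For $d\times d$ matrix kernels, the only restriction is that the multiplicity is at most $d$.
We also exhibit a convex class of convolution operators which the spectral measure of the constant function maps homeomorphically onto the set of all probability measures on $[-1,1]$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec.a}

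\subsection{Overview}

Let $k$ be a distribution on $(-1,1)$ such that the formula
$$
Wf(x)=\int_0^1 k(x-y)f(y)\,dy,\quad 0<x<1,\quad f\in C_c^\infty(0,1),
$$
defines a bounded operator on $L^2(0,1)$. We call $W$ a \emph{convolution operator}.
Other names in use are Wiener--Hopf operator on a finite interval and Toeplitz operator on the Paley--Wiener space.
By a theorem of Rochberg \cite{Rochberg}, these operators are exactly the compressions to $L^2(0,1)$ of bounded Fourier multipliers on $L^2(\bbR)$.
The operator $W$ is self-adjoint when $k(-x)=\overline{k(x)}$.

Any bounded operator which is diagonal in the basis $\{e^{2\pi inx}\}_{n\in\bbZ}$ is a convolution operator, so pure point spectra are unrestricted.
The substance of the inverse spectral problem for this class is therefore the following question:
\emph{which continuous spectra can a self-adjoint convolution operator on a finite interval have?}

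We answer it in Theorem~\ref{thm.main}.
The continuous spectrum has multiplicity one, and its spectral type is arbitrary.
Behind the second assertion lies a more precise result (Theorem~\ref{thm.homeo}): in a suitable class of convolution operators, the spectral measure of the constant function can be prescribed at will, and it determines the operator uniquely and continuously.

For the neighbouring classes of operators the corresponding questions were answered long ago.
On the half-line, a non-scalar self-adjoint Wiener--Hopf operator is purely absolutely continuous and its multiplicity can be read off the symbol; this is due to Rosenblum \cite{Ros1,Ros2} and Ismagilov \cite{Ism}.
Self-adjoint Hankel operators were described up to unitary equivalence by Megretskii, Peller and Treil \cite{MPT}.
Landau \cite{Landau} proved that a finite real symmetric Toeplitz matrix can have any real eigenvalues.
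Cima, Garcia, Ross and Wogen \cite{CGRW} studied which operators are unitarily equivalent to truncated Toeplitz operators, with the model space allowed to depend on the operator. Here the space is fixed in advance.

On a finite interval, the results on continuous spectrum that we know of concern special kernels.
The main example is the finite Hilbert transform, which has simple Lebesgue spectrum by the work of Koppelman and Pincus \cite{KP}.
We are not aware of an earlier bound on the multiplicity for general kernels, or of an earlier realisation of general spectral types.
The closest relative of Theorem~\ref{thm.homeo} is a theorem of Pushnitski and Treil \cite{PT}, who parametrise a class of positive Hankel operators by their spectral measures.

\subsection{Main result: the continuous spectrum}

All Hilbert spaces are complex and separable, and inner products are linear in the first argument.
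For a self-adjoint operator $A$, we write $\sigma_p(A)$ for the set of its eigenvalues and $A_c$ for its restriction to the orthogonal complement of all eigenvectors.
Convolution operators on $L^2((0,1);\bbC^d)$ are defined as above, with a $d\times d$ matrix kernel $k$.

\begin{theorem}\label{thm.main}
Let $A$ be a bounded self-adjoint operator on a non-zero Hilbert space, and let $d\geq1$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item
there is a self-adjoint convolution operator $W$ on $L^2((0,1);\bbC^d)$ such that $W_c$ is unitarily equivalent to $A_c$ and $\sigma_p(W)=\sigma_p(A)$;
\item
the spectral multiplicity of $A_c$ is at most $d$.
\end{enumerate}
In particular, if $A$ has no eigenvalues, then it is unitarily equivalent to a convolution operator on $L^2(0,1)$ if and only if its spectrum is simple.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
Nothing is assumed about the kernel beyond the boundedness of $W$. The bound on the multiplicity covers both the absolutely continuous and the singular continuous spectrum.
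\item
Together with the diagonal examples, the theorem gives the unitary classification whenever the spectrum is purely continuous or pure point.
When both kinds are present, it prescribes the eigenvalues but not their multiplicities.
We do not know whether those multiplicities are then arbitrary.
\item
The kernels we construct are complex valued. The inverse problem for real even kernels is not treated here.
\end{enumerate}
\end{remark}

\subsection{The spectral measure as a free parameter}

Now let $d=1$. Let $\1$ be the constant function $1$ on $(0,1)$, and let $D=-i\,d/dx$ act on the Sobolev space $H^1_0=H^1_0(0,1)$.
For a bounded self-adjoint $W$, let $\mu_W$ be the spectral measure of $\1$, so that
$$
\int t^j\,d\mu_W(t)=(W^j\1,\1),\quad j\geq0.
$$
We denote by $\calR$ the set of self-adjoint convolution operators $W$ on $L^2(0,1)$ such that
\begin{equation}
\norm{W}\leq1\quad\text{and}\quad (WDu,u)\geq\abs{(Du,u)}\quad\text{for all }u\in H^1_0.
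\label{a1}
\end{equation}
This set is convex. It contains the finite Hilbert transform, whose symbol is $\sgn\xi$.
Its role is similar to that of the regular Toeplitz matrices in \cite{Landau}: it selects a distinguished solution of the inverse problem.

\begin{theorem}\label{thm.homeo}
The map $W\mapsto\mu_W$ is a homeomorphism from $\calR$, with the strong operator topology, onto the set of all Borel probability measures on $[-1,1]$, with the weak topology.
\end{theorem}

The whole spectrum of $W\in\calR$, with multiplicities, can be read off $\mu_W$.

\begin{theorem}\label{thm.spec}
Let $W\in\calR$ and $\mu=\mu_W$.
\begin{enumerate}[\rm (i)]
\item
The part of $W$ corresponding to the open interval $(-1,1)$ is unitarily equivalent to multiplication by $t$ in $L^2((-1,1),\mu)$.
\item
For each choice of sign, $\Ker(W\mp I)=\{0\}$ if
\begin{equation}
\mu(\{\pm1\})=0\quad\text{and}\quad\int\frac{d\mu(t)}{(1\mp t)^2}=\infty.
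\label{a2}
\end{equation}
If \eqref{a2} fails, then $\Ker(W\mp I)$ is infinite dimensional.
\end{enumerate}
\end{theorem}

\subsection{Other model spaces}

The scalar case of Theorem~\ref{thm.main} depends on only a few properties of differentiation.
Recall that a symmetric operator is called \emph{simple} if it has no non-zero reducing subspace on which it is self-adjoint.

\begin{theorem}\label{thm.gen}
Let $D$ be a closed, densely defined, simple symmetric operator with deficiency indices $(1,1)$, which has a self-adjoint extension with compact inverse.
Then Theorem~\ref{thm.main} with $d=1$ remains true if convolution operators are replaced by the bounded operators $W$ satisfying
\begin{equation}
(WDu,v)=(Wu,Dv),\quad u,v\in\Dom D.
\label{a3}
\end{equation}
\end{theorem}

For example, $D$ may be multiplication by the independent variable in the model space of a meromorphic inner function in the upper half-plane, provided that this operator is densely defined.
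After a Cayley transform, \eqref{a3} is then Sarason's characterisation of truncated Toeplitz operators by shift invariance \cite{Sarason}.

\subsection{The structure of the paper}

Section~\ref{sec.b} turns the convolution structure into a commutator identity and states a general multiplicity bound, Theorem~\ref{thm.mult}, whose proof occupies Section~\ref{sec.c}.
Theorems~\ref{thm.homeo} and \ref{thm.spec} are proved in Sections~\ref{sec.d} and \ref{sec.e} and illustrated in Section~\ref{sec.ex}.
Theorems~\ref{thm.main} and \ref{thm.gen} are deduced in Section~\ref{sec.f}.

\section{The strategy of the proof}\label{sec.b}

\subsection{The operator $X$}

Let $\calH=L^2(0,1)$, let $P$ be the orthogonal projection onto $\1^\perp$, and put
$$
Xf(x)=\frac i2\int_0^1\sgn(x-y)f(y)\,dy.
$$
Then $-i(Xf)'=f$, and $Xf$ vanishes at both endpoints if $f\perp\1$. Moreover, $X^j\1$ is a polynomial of exact degree $j$. Hence:
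\begin{enumerate}[({X}1)]
\item
$X$ is compact and self-adjoint;
\item
$X$ maps $\1^\perp$ onto the dense subspace $\Dom D$, and $DXp=p$ for $p\perp\1$;
\item
$\1$ is a cyclic vector for $X$.
\end{enumerate}
On $L^2((0,1);\bbC^d)$ we let $X$ and $P$ act componentwise, so that $\rank(I-P)=d$.

The next lemma is a form of the operator identity underlying Sakhnovich's theory of difference kernels \cite{Sakh}.

\begin{lemma}\label{lma.comm}
A bounded operator $W$ on $L^2((0,1);\bbC^d)$ is a convolution operator if and only if
\begin{equation}
P[W,X]P=0,\quad\text{where }[W,X]=WX-XW.
\label{b1}
\end{equation}
\end{lemma}
\begin{proof}
For test functions $u,v$ we have $XDu=u$ and $XDv=v$, so
$$
([W,X]Du,Dv)=(Wu,Dv)-(WDu,v).
$$
Derivatives of test functions are dense in $\Ran P$.
Thus \eqref{b1} means that the Schwartz kernel of $W$ is annihilated by $\partial_x+\partial_y$ in the open unit square.
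As the square is convex, this holds exactly when the kernel has the form $k(x-y)$.
\end{proof}

\subsection{A general multiplicity bound}

The implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm.main} is contained in the following statement.

\begin{theorem}\label{thm.mult}
Let $W$ and $X$ be bounded self-adjoint operators on a Hilbert space, where $X$ is compact and has dense range.
Let $P$ be an orthogonal projection with $\rank(I-P)=d<\infty$, and assume \eqref{b1}.
Then the spectral multiplicity of $W_c$ is at most $d$.
\end{theorem}

The commutator $[W,X]$ has rank at most $2d$, which quickly gives the bound $2d$.
We gain the factor two by showing that the spectral density is isotropic for the skew-Hermitian form defined by the commutator.

\subsection{The operators $N_\pm$}

Let $W$ be a self-adjoint convolution operator on $\calH$. By \eqref{b1}, the operators
$$
M=PWXP=PXWP,\qquad Y=PXP,\qquad N_\pm=M\mp Y
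$$
are self-adjoint. If $u\in\Dom D$ and $p=Du$, then $(WDu,u)=(Mp,p)$ and $(Du,u)=(Yp,p)$. Therefore
\begin{equation}
W\in\calR\quad\Longleftrightarrow\quad\norm{W}\leq1,\quad N_+\geq0,\quad N_-\geq0.
\label{b2}
\end{equation}
For $p,q\perp\1$ we have $(N_\pm p,q)=((W\mp I)p,Xq)$. By (X2) it follows that
\begin{equation}
N_\pm p=0\quad\Longleftrightarrow\quad Wp=\pm p\qquad(p\perp\1).
\label{b3}
\end{equation}

\subsection{A variational principle}

It is classical that the critical points of $A\mapsto\Tr(AX)$ on a unitary orbit of Hermitian matrices commute with $X$; see e.g. \cite{Brockett}.
If one uses only the unitaries which fix $\1$, then the spectral measure of $\1$ is constant along the orbit, and the equation for critical points becomes \eqref{b1}.
We shall obtain the operators of class $\calR$ as limits of maximisers.
Conversely, the inequalities \eqref{b2} make $W$ a strict maximiser in a regularised sense, and this gives uniqueness.
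Regularisation is needed because $X$ is not of trace class.

\section{Proof of Theorem~\ref{thm.mult}}\label{sec.c}

1)
Let $E$ be an isometry of $\bbC^d$ onto $\Ker P$.
The operator $C=[W,X]$ is skew-adjoint and $PCP=0$.
With $B=CE-\frac12EE^*CE$, this gives $C=BE^*-EB^*$. In other words,
\begin{equation}
[W,X]=GJG^*,\qquad G=\begin{pmatrix}E&B\end{pmatrix},\qquad J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},
\label{c1}
\end{equation}
where $G$ is defined on $\bbC^{2d}$.

2)
Let $\calE$ be the spectral measure of $W$, and put $\calE_c(\Delta)=\calE(\Delta\setminus\sigma_p(W))$ and $\calH_c=\Ran\calE_c(\bbR)$.
Let $\calH_0$ be the smallest closed $W$-invariant subspace containing $\Ran G$.
We claim that $\calH_c\subset\calH_0$.
Since $\calH_0$ reduces $W$, it is enough to show that the orthogonal projection $\Pi$ onto $\calH_c\cap\calH_0^\perp$ vanishes.

This projection commutes with $W$, and $\Pi G=0$. By \eqref{c1}, $\Pi X$ commutes with $W$.
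Hence so does the compact operator $\Pi X(\Pi X)^*$.
Its eigenspaces for non-zero eigenvalues are finite dimensional $W$-invariant subspaces of $\calH_c$, and $W$ has no eigenvectors in $\calH_c$.
Thus $\Pi X=0$. As $X$ has dense range, $\Pi=0$.

3)
Consider the non-negative $2d\times2d$ matrix measure $\Sigma(\Delta)=G^*\calE_c(\Delta)G$.
Put $\nu=\Tr\Sigma$ and write $d\Sigma=F\,d\nu$.
By step 2, the subspace $\Ran(\calE_c(\bbR)G)$ is cyclic for $W_c$.
So $W_c$ is unitarily equivalent to multiplication by $t$ in $L^2(\Sigma)$, and its multiplicity function equals $\rank F(t)$ for $\nu$-a.e. $t$.

4)
Fix $t\in\bbR$ and let $\Delta=[t-r,t+r]$. By \eqref{c1},
$$
\calE_c(\Delta)GJG^*\calE_c(\Delta)=\bigl[(W-t)\calE_c(\Delta),\ \calE_c(\Delta)X\calE_c(\Delta)\bigr],
$$
and the norm of the right hand side is at most $2r\norm{\calE_c(\Delta)X}$.
Multiply this identity by $G^*\calE_c(\Delta)$ on the left and by $\calE_c(\Delta)G$ on the right.
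Since $\norm{\calE_c(\Delta)G}^2\leq\nu(\Delta)$, we obtain, for $t$ in the support of $\nu$,
\begin{equation}
\biggl\lVert\frac{\Sigma(\Delta)}{\nu(\Delta)}\,J\,\frac{\Sigma(\Delta)}{\nu(\Delta)}\biggr\rVert
\leq\frac{2r}{\nu(\Delta)}\,\norm{\calE_c(\Delta)X}.
\label{c2}
\end{equation}
Let $r\to0$. Then $\calE_c(\Delta)\to0$ strongly, so $\norm{\calE_c(\Delta)X}\to0$ by the compactness of $X$.
By the differentiation theorem for measures, for $\nu$-a.e. $t$ the quotient $\Sigma(\Delta)/\nu(\Delta)$ tends to $F(t)$, and $2r/\nu(\Delta)$ tends to a finite limit (the derivative of Lebesgue measure with respect to $\nu$).
Hence \eqref{c2} gives
$$
F(t)JF(t)=0\quad\text{for $\nu$-a.e. }t.
$$
The invertible matrix $J$ thus maps $\Ran F(t)$ into $\Ker F(t)$.
So $\rank F(t)\leq2d-\rank F(t)$, which proves the theorem. \qed

\section{Proof of Theorem~\ref{thm.homeo}}\label{sec.d}

\subsection{Compactness}

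\begin{lemma}\label{lma.comp}
Let $A_n$ be self-adjoint contractions on $\calH$ with $\norm{P[A_n,X]P}\to0$.
Then a subsequence of $A_n$ converges strongly to a self-adjoint convolution operator.
\end{lemma}
\begin{proof}
Pass to a subsequence converging to some $W$ in the weak operator topology.
Then $W$ is self-adjoint and satisfies \eqref{b1}.
Let $p\perp\1$. As $X$ is compact, $XA_np\to XWp$ in norm, and hence
$$
PA_nXp=PXA_np+o(1)\longrightarrow PXWp=PWXp
$$
in norm. Also $(I-P)A_nXp\to(I-P)WXp$ in norm, because $I-P$ has rank one.
So $A_n\to W$ strongly on the subspace $X(\1^\perp)$, which is dense by (X2).
\end{proof}

Conditions \eqref{a1} survive strong limits, and the strong topology is metrisable on the unit ball. Therefore $\calR$ is strongly compact.
Strong convergence of contractions implies strong convergence of their powers, so the map $W\mapsto\mu_W$ is continuous on $\calR$.
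It remains to show that this map is bijective.

\subsection{Existence}\label{sec.d2}

The image of $\calR$ is compact, so it suffices to show that it contains every probability measure $\mu$ on $[-1,1]$ with finite support.
Let $r$ be the number of atoms of $\mu$.

1)
Choose nested subspaces $\calK_n\ni\1$ with $\dim\calK_n=2n+1$ and with dense union, for instance the trigonometric polynomials of degree at most $n$.
Operators on $\calK_n$ will be extended by zero to $\calH$.
The compressions $X_n$ of $X$ to $\calK_n$ converge to $X$ in norm.

For $n>r$ there is a self-adjoint contraction $A$ on $\calK_n$ with $\mu_A=\mu$ for which both $1$ and $-1$ are eigenvalues of multiplicity at least $n-r$.
Indeed, use a copy of multiplication by $t$ in $L^2(\mu)$ on an $r$-dimensional subspace containing $\1$, and use the eigenvalues $\pm1$ on its orthogonal complement.

Among all operators $UAU^*$, where $U$ is unitary on $\calK_n$ and $U\1=\1$, let $A_n$ be one for which $\Tr(A_nX_n)$ is largest.
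It exists by compactness, and $\mu_{A_n}=\mu$.

2)
Let $L=PLP$ be skew-adjoint on $\calK_n$. Differentiating $\Tr(e^{sL}A_ne^{-sL}X_n)$ at $s=0$, we get $\Tr(L[A_n,X_n])=0$.
The choice $L=P[A_n,X_n]P$ shows that
$$
P[A_n,X_n]P=0.
$$
Hence $\norm{P[A_n,X]P}\leq2\norm{X-X_n}\to0$.
By Lemma~\ref{lma.comp}, along a subsequence $A_n$ converges strongly to a self-adjoint convolution operator $W$.
Clearly $\norm{W}\leq1$ and $\mu_W=\mu$.

3)
Let $q\in\calK_n$ be a unit vector with $q\perp\1$. The reflection $U=I-2(\cdot,q)q$ fixes $\1$, so
$$
0\geq\Tr(UA_nUX_n)-\Tr(A_nX_n)=4(A_nq,q)(Xq,q)-4\Re(A_nq,Xq).
$$
By homogeneity,
\begin{equation}
\norm{q}^2\Re(A_nq,Xq)\geq(A_nq,q)(Xq,q),\quad q\in\calK_n\cap\1^\perp.
\label{d1}
\end{equation}

4)
Fix a sign. For large $n$ we have $n-r>\dim\calK_{\lfloor n/4\rfloor}$, so there is a unit vector $g_n\in\calK_n$ with
$$
A_ng_n=\pm g_n,\qquad g_n\perp\calK_{\lfloor n/4\rfloor}.
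$$
Then $g_n\to0$ weakly, and $\norm{Xg_n}\to0$.

Take $p\perp\1$ in the union of the spaces $\calK_n$, take $s>0$, and apply \eqref{d1} to $q=p+sg_n$.
For large $n$ we have $p\perp g_n$, and therefore
$$
\norm{q}^2=\norm{p}^2+s^2,\qquad(A_nq,q)=(A_np,p)\pm s^2.
$$
Along our subsequence, $q\to p$ and $A_nq\to Wp$ weakly, while $Xq\to Xp$ in norm. In the limit,
$$
(\norm{p}^2+s^2)(Mp,p)\geq\bigl((Wp,p)\pm s^2\bigr)(Yp,p).
$$
Dividing by $s^2$ and letting $s\to\infty$, we find that $(N_\pm p,p)\geq0$.
Such vectors $p$ are dense in $\1^\perp$, so $W\in\calR$ by \eqref{b2}.

\subsection{Regularisation of the trace}

We have $Y\1=0$ and $Ye^{2\pi inx}=(2\pi n)^{-1}e^{2\pi inx}$ for $n\neq0$.
So $Y$ is Hilbert--Schmidt and its kernel is spanned by $\1$.
For $\eps>0$ put
$$
\chi_\eps=Y(Y+i\eps)^{-1},\qquad X_\eps=\chi_\eps Y\chi_\eps^*+(X-Y).
$$
The operators $\chi_\eps=P\chi_\eps P$ are Hilbert--Schmidt contractions, and $\chi_\eps\to P$ strongly as $\eps\to0$.
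Since $X-Y$ has finite rank, $X_\eps$ is a self-adjoint trace class operator.
It does not depend on $W$.

\begin{lemma}\label{lma.reg}
For every self-adjoint convolution operator $W$,
$$
PWX_\eps P-\chi_\eps M\chi_\eps^*\to0\quad\text{in trace norm as }\eps\to0.
$$
\end{lemma}
\begin{proof}
Put $W_0=PWP$ and $R=PW(I-P)XP$. Then $\rank R\leq1$ and $M=W_0Y+R$.
As $M$ is self-adjoint, $[W_0,Y]=R^*-R$.
The operator in the statement equals
$$
[W_0,\chi_\eps]Y\chi_\eps^*+(R-\chi_\eps R\chi_\eps^*).
$$
The second term tends to zero in trace norm, because $R=PRP$ has finite rank and $\chi_\eps\to P$ strongly.
For the first term we use $I-\chi_\eps=i\eps(Y+i\eps)^{-1}$, which gives
$$
[W_0,\chi_\eps]Y=i\eps(Y+i\eps)^{-1}[W_0,Y](Y+i\eps)^{-1}Y=(P-\chi_\eps)(R^*-R)\chi_\eps.
$$
This tends to zero in trace norm for the same reason.
\end{proof}

\subsection{Uniqueness}

Let $W,W'\in\calR$ and $\mu_W=\mu_{W'}$. The symbols $M$ and $N_\pm$ below refer to $W$.

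1)
Denote by $\calH_W$ and $\calH_{W'}$ the cyclic subspaces generated by $\1$ under $W$ and $W'$. Put
$$
\wt\calH=\calH\oplus\calH_{W'}^\perp,\qquad\wt W=W\oplus\bigl(W'|_{\calH_{W'}^\perp}\bigr),
$$
and let $\iota:\calH\to\wt\calH$ be the inclusion of the first summand.
Then $\wt W$ is a self-adjoint contraction and $\wt W\iota=\iota W$.

Define $U:\calH\to\wt\calH$ as follows.
On $\calH_{W'}$, let $Uf(W')\1=\iota f(W)\1$ for polynomials $f$.
On $\calH_{W'}^\perp$, let $U$ be the inclusion of the second summand.
Since the two spectral measures agree, $U$ is an isometry, and
$$
\wt WU=UW',\qquad U\1=\iota\1.
$$
Put $Z=U-\iota$ and $S=\iota^*Z$. Expanding $U^*U=I$ and $W'=U^*\wt WU$, we get
\begin{equation}
S+S^*=-Z^*Z,\qquad W-W'=-S^*W-WS-Z^*\wt WZ.
\label{d2}
\end{equation}
We have $Z\1=0$ and $S\1=0$, and then $S^*\1=0$ by the first identity. Thus $Z=ZP$ and $S=PSP$.

2)
By \eqref{d2}, the cyclicity of the trace and Lemma~\ref{lma.reg},
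\begin{align*}
\Tr X_\eps(W-W')
&=-\Tr(PWX_\eps P\,S^*)-\Tr\bigl((PWX_\eps P)^*S\bigr)-\Tr(PX_\eps P\,Z^*\wt WZ)\\
&=\Tr(\chi_\eps M\chi_\eps^*\,Z^*Z)-\Tr(\chi_\eps Y\chi_\eps^*\,Z^*\wt WZ)+o(1).
\end{align*}
Introduce the non-negative operators $Q_\pm=\frac12Z^*(I\pm\wt W)Z$.
Then $Z^*Z=Q_++Q_-$ and $Z^*\wt WZ=Q_+-Q_-$, so
$$
\Tr X_\eps(W-W')=\sum_\pm\Tr(\chi_\eps N_\pm\chi_\eps^*Q_\pm)+o(1)
=\sum_\pm\norm{Q_\pm^{1/2}\chi_\eps N_\pm^{1/2}}_2^2+o(1),
$$
where $\norm{\cdot}_2$ is the Hilbert--Schmidt norm.
As $\chi_\eps N_\pm^{1/2}\to N_\pm^{1/2}$ strongly, Fatou's lemma yields
\begin{equation}
\liminf_{\eps\to0}\Tr X_\eps(W-W')\geq\sum_\pm\norm{Q_\pm^{1/2}N_\pm^{1/2}}_2^2\geq0.
\label{d3}
\end{equation}

3)
The same argument with $W$ and $W'$ interchanged gives
$$
\limsup_{\eps\to0}\Tr X_\eps(W-W')\leq0.
$$
Hence both norms in \eqref{d3} vanish. This means that $(I\pm\wt W)^{1/2}ZN_\pm^{1/2}=0$, and so
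$$
N_\pm Z^*(I\pm\wt W)=0.
$$
Since $\Ran Z^*\subset\1^\perp$, we can apply \eqref{b3} and obtain
$$
(W-I)Z^*(I+\wt W)=0,\qquad(W+I)Z^*(I-\wt W)=0.
$$
Adding these equations gives $WZ^*=Z^*\wt W$, that is, $ZW=\wt WZ$.
Together with $\iota W=\wt W\iota$, this implies $UW=\wt WU=UW'$.
As $U$ is an isometry, $W=W'$. This proves Theorem~\ref{thm.homeo}. \qed

\section{Proof of Theorem~\ref{thm.spec}}\label{sec.e}

\subsection{The spectrum in $(-1,1)$}\label{sec.e1}

The restriction of $W$ to the cyclic subspace $\calH_W$ generated by $\1$ is unitarily equivalent to multiplication by $t$ in $L^2(\mu)$.
Let $\Pi$ be the orthogonal projection onto the intersection of $\calH_W^\perp$ with the spectral subspace of $W$ for $(-1,1)$.
We must show that $\Pi=0$.

The projection $\Pi$ commutes with $W$, and $\Pi=\Pi P$.
By \eqref{b1}, the operator $X_0=\Pi X\Pi$ commutes with $W$.
The two operators
$$
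\Pi N_\pm\Pi=(W\mp I)X_0
$$
are non-negative and commute, so their product is non-negative.
But this product equals $-X_0(I-W^2)X_0$, which is non-positive.
Hence $(I-W^2)^{1/2}X_0=0$.
As $I-W^2$ is injective on $\Ran\Pi$, we get $X_0=0$.

Consequently $\Pi N_+\Pi=0$, and so $N_+\Pi=0$ by positivity.
Now \eqref{b3} gives $W\Pi=\Pi$, which forces $\Pi=0$. This proves (i).

\subsection{The endpoints}\label{sec.e2}

1)
Suppose that $\mu(\{\pm1\})=0$ and that $V=\Ker(W\mp I)$ is non-zero.
We show that the integral in \eqref{a2} converges.
The argument parallels the proof of \cite[Lemma~2.1]{GP} for Schmidt subspaces of Hankel operators, with $X$ in place of the backward shift.

The first assumption means that $V\perp\1$. For $p\in V$, identity \eqref{b1} gives
$$
P(W\mp I)Xp=PX(W\mp I)p=0,
$$
so $(W\mp I)Xp=c(p)\1$ for a scalar $c(p)$.
If $c(p)=0$ for all $p\in V$, then $V$ is $X$-invariant and orthogonal to $\1$, contrary to (X3).
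Hence $\1\in\Ran(W\mp I)$, and the integral converges.
Thus \eqref{a2} implies $V=\{0\}$.

2)
Suppose that \eqref{a2} fails. Then there is a vector $h\neq0$ such that $(W\mp I)h$ is a multiple of $\1$.
Indeed, if $\mu(\{\pm1\})>0$ we take an eigenvector, and otherwise we take the element of $\calH_W$ corresponding to $(t\mp1)^{-1}\in L^2(\mu)$.

Let $\wh h(\xi)=\int_0^1h(x)e^{-i\xi x}dx$.
By the Cartwright--Levinson theorem \cite[Lecture~17]{Levin}, the Fourier transform of a non-zero compactly supported $L^2$ function has infinitely many zeros in each of the half-planes $\Re\xi>0$ and $\Re\xi<0$.
Let $\xi$ be a zero of $\wh h$ with $\pm\Re\xi>0$, and put
$$
u(x)=i\int_0^xe^{i\xi(x-y)}h(y)\,dy.
$$
Then $u\in H_0^1$, and $p=Du$ satisfies $p\perp\1$, $Xp=u$ and $p-\xi Xp=h$.
From $((W\mp I)h,p)=0$ we obtain
$$
((W\mp I)p,p)=\xi\,(N_\pm p,p).
$$
Multiply by $\pm1$ and take real parts:
$$
0\geq((\pm W-I)p,p)=\abs{\Re\xi}\,(N_\pm p,p)\geq0.
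$$
So $N_\pm p=0$, and $Wp=\pm p$ by \eqref{b3}.
Finally, $\wh p(\eta)=\eta\,\wh h(\eta)/(\eta-\xi)$, so distinct zeros $\xi$ produce linearly independent eigenvectors. This proves (ii). \qed

\section{Examples}\label{sec.ex}

\subsection{A point mass}

Let $a\in[-1,1]$, and define $W$ by $W\1=a\1$ and $We^{2\pi inx}=(\sgn n)e^{2\pi inx}$ for $n\neq0$.
Parseval's identity gives \eqref{a1}, so this is the element of $\calR$ with $\mu_W=\delta_a$.
Condition \eqref{a2} fails at both endpoints, and both eigenspaces $\Ker(W\mp I)$ are infinite dimensional.

\subsection{Lebesgue measure}

Let $W$ be the finite Hilbert transform, with kernel $k(x)=\mathrm{p.v.}\,i/(\pi x)$; see \cite{KP}.
The unitary change of variable $x=(1+\tanh s)/2$ turns $W$ into convolution with $i/(\pi\sinh s)$ on $\bbR$, whose symbol is $\tanh(\pi\xi/2)$.
It sends $\1$ to $(\sqrt2\cosh s)^{-1}$.
Hence $\mu_W$ is the image of the measure $\frac\pi4\cosh^{-2}(\pi\xi/2)\,d\xi$ under the map $t=\tanh(\pi\xi/2)$, which is $dt/2$.
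By Theorem~\ref{thm.homeo}, this property characterises the finite Hilbert transform within $\calR$.

\subsection{The Cantor measure}

Let $\mu$ be the standard measure on the middle-thirds Cantor set built on $[-1,1]$.
The interval of length $2\cdot3^{-j}$ at either end of $[-1,1]$ has mass $2^{-j}$, so \eqref{a2} holds for both signs.
The corresponding convolution operator has simple, purely singular continuous spectrum, equal to this Cantor set.

\section{Proofs of Theorems~\ref{thm.main} and \ref{thm.gen}}\label{sec.f}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Lemma~\ref{lma.comm} and Theorem~\ref{thm.mult} show that (i) implies (ii). Assume (ii).

1)
Let $d=1$. If $A=cI$, we take $W=cI$.
Otherwise, since convolution operators form a linear space containing $I$, we may assume that the smallest and largest points of the spectrum of $A$ are $-1$ and $1$.
Let $\mu_0$ be a finite measure with the same null sets as the spectral measure of $A$.

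If $\mu_0(\{1\})=0$, then all the intervals $\Delta_j=(1-2^{-j},1)$ have positive mass, and we add to $\mu_0$ the finite measure
$$
\sum_{j\geq1}\frac{4^{-j}}{\mu_0(\Delta_j)}\,\mu_0|_{\Delta_j}.
$$
Each term contributes at least $1$ to the integral of $(1-t)^{-2}$.
We treat the point $-1$ in the same way and normalise.
The result is a probability measure $\mu$, equivalent to $\mu_0$, such that each endpoint either is an atom or satisfies \eqref{a2}.

By Section~\ref{sec.d2}, there is $W\in\calR$ with $\mu_W=\mu$.
By Theorem~\ref{thm.spec}, the eigenvalues of $W$ are exactly the atoms of $\mu$, so $\sigma_p(W)=\sigma_p(A)$.
By the same theorem, $W_c$ has simple spectrum and its spectral type is the continuous part of $\mu$.
This is also true of $A_c$, so the two operators are unitarily equivalent.

2)
For general $d$, write $A=A_p\oplus A_c$, where $A_p$ has pure point spectrum.
Decompose $A_c=A_1\oplus\dots\oplus A_d$ into operators with simple spectrum.
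If $A_c$ acts on a non-zero space, we can arrange that each $A_j$ does too, by cutting a continuous measure into several pieces.
In all cases each operator $A_p\oplus A_j$ acts on a non-zero space.
Applying step 1 to these operators gives $W_1,\dots,W_d$, and $W=W_1\oplus\dots\oplus W_d$ satisfies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gen}]
Let $X$ be the compact inverse of a self-adjoint extension of $D$.
The range of $D$ is closed and has codimension one.
Let $\1$ now denote a unit vector orthogonal to it, and let $P$ be the projection onto $\1^\perp=\Ran D$.
Then (X1) and (X2) hold, and the computation in Lemma~\ref{lma.comm} shows that \eqref{a3} is equivalent to \eqref{b1}.
A closed $X$-invariant subspace orthogonal to $\1$ reduces $D$, and $D$ is self-adjoint on it. As $D$ is simple, (X3) follows.

The scalar case of Theorem~\ref{thm.main} relied only on Theorem~\ref{thm.mult}, relations \eqref{b2} and \eqref{b3}, Lemma~\ref{lma.comp}, Sections~\ref{sec.d2} and \ref{sec.e1}, and step 1 of Section~\ref{sec.e2}.
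These arguments use nothing beyond \eqref{b1} and (X1)--(X3), so they apply unchanged.
\end{proof}

\end{document}
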